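# Sharp bounds for the Alexander zeros and the dilatation of Lorenz links

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the monodromy of a Lorenz link of braid index $b$ has dilatation less than the root $\lambda_b>1$ of $x^b(x-1)=x+1$. This bound is optimal for every $b\ge3$. It confines the zeros of the Alexander polynomial to the annulus $\lambda_b^{-1}<|z|<\lambda_b$, whatever the genus. For Lorenz knots, we show that the $b$-th power of the optimal outer radius is asymptotic to $c_*b/\log b$, where $c_*=1/(\sqrt{4+2\sqrt2}-2)$.

## 1. Introduction

All Lorenz links in this paper are non-split, oriented by the flow, and of braid index $b\ge2$. Such a link $L$ is fibered. Let $\mu(L)$ be the largest modulus of a zero of its one-variable Alexander polynomial $\Delta_L$. By symmetry, all zeros satisfy $\mu(L)^{-1}\le|z|\le\mu(L)$. Let $\lambda(L)$ be the *dilatation* of the monodromy: the largest stretch factor of a pseudo-Anosov piece, or $1$ if there is none. One has $\mu(L)\le\lambda(L)$.

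### Previous results

Dehornoy [D1] proved that a Lorenz knot of genus $g$ and braid index $b$ satisfies
$$\mu(K)\le(2g)^{4/(b-1)}.\tag{1}$$
He asked whether this is optimal, and whether the dilatation obeys a similar bound.

In [D2] he bounded the dilatation for special families. If the Young diagram of $K$ is a rectangle of width $w$ with at most $k$ cells attached at the bottom, then $\log\lambda(K)\le w\log k/(|\chi|-k)$, where $\chi$ is the Euler characteristic of the fiber. Later work, such as [KM] and [KMP], concerns the coefficients of these Alexander polynomials. To my knowledge, (1) is the best general bound on the zeros, and both questions have remained open.

### New results

For $b\ge2$, let $\lambda_b$ be the unique root greater than $1$ of
$$x^{b+1}-x^b-x-1.$$
The sequence $\lambda_b$ is decreasing. We check in §2 that
$$\lambda_b<b^{1/(b-1)},\qquad \lambda_b^{\,b}\sim\frac{2b}{\log b}.\tag{2}$$

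**Theorem A.**

1. Every Lorenz link $L$ of braid index $b$ satisfies $\mu(L)\le\lambda(L)<\lambda_b$.
2. For every $b\ge3$, the supremum of $\lambda$ over Lorenz links of braid index $b$ equals $\lambda_b$. For odd $b$, so does the supremum of $\mu$. For $b=3$, both suprema are approached by knots.

The number $\lambda_3$ is the golden ratio, and Lorenz links of braid index $2$ are torus links. Hence all Alexander zeros of all Lorenz knots lie in
$$\frac{\sqrt5-1}2<|z|<\frac{\sqrt5+1}2,$$
and neither radius can be improved.

For large $b$, knots obey a stronger bound than links. Put
$$u_*=\sqrt{4+2\sqrt2}-2=0.6131\ldots,\qquad c_*=1/u_*=1.6309\ldots$$

**Theorem B.** Let $\epsilon>0$. For all sufficiently large $b$ the following hold.

1. Every Lorenz knot $K$ of braid index $b$ satisfies $\mu(K)^b\le(c_*+\epsilon)\,b/\log b$.
2. For every integer $g$ with $2g\ge b^2+4b$, some Lorenz knot $K$ of braid index $b$ and genus $g$ satisfies $\mu(K)^b\ge(c_*-\epsilon)\,b/\log b$.

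Every Lorenz knot has $2g\ge b(b-1)$, as recalled in §2. So Theorem A strictly improves (1) for every Lorenz knot. It also removes the genus and answers Dehornoy's question about the dilatation. Theorem B answers his question about optimality. In particular, as $b\to\infty$, the constant $4$ in (1) can be replaced by $\frac12+o(1)$, and by no constant below $\frac12$.

The method gives more for typical orbits.

**Theorem C.** Suppose the Lorenz knot $K$ is coded by a cyclic word in $\mathsf L,\mathsf R$ with at most $\ell$ consecutive equal letters. Then $\lambda(K)^b\le4\ell-3$. Consequently, a proportion tending to $1$ of the periodic orbits of word length $n$ satisfy
$$\log\mu(K)\le\log\lambda(K)\le(4+o(1))\frac{\log\log n}{n}.$$

For these orbits, (1) gives only $O(\log n/n)$.

We do not determine the exact supremum over knots for a fixed $b\ge4$. The estimate of [D2] remains stronger than ours for very long rectangles.

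The upper bounds come from rewriting loops in the link group so as to push them up the infinite cyclic cover, while controlling a weighted length. Such rewriting is familiar from Bieri–Neumann–Strebel theory. The principle that long delays between expansions force slow growth is already in [D1, D2].

## 2. Standard facts

In the braid group $B_b$, put $\delta_r=\sigma_1\cdots\sigma_{r-1}$, with $\delta_1=1$. Let $\Omega=\delta_b\delta_{b-1}\cdots\delta_2$ be the half twist. A *staircase* is a possibly empty product
$$X=\delta_{r_1}\cdots\delta_{r_n},\qquad 1\le r_1\le\dots\le r_n\le b.$$

**Minimal braids** ([BW, §5]; [BK, Lemma 1 and Theorem 2]). Consider a Lorenz braid in which $b$ strands pass from the left half to the right half. Suppose the strands that stay on the left go from position $k$ to position $k+r_k$, for $1\le k\le n$. These numbers define a staircase $X$. The strands that stay on the right define a staircase $X'$ in the same way, with positions counted from the right. The Lorenz link is the closure of
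$$\beta=\Omega^2X(\Omega X'\Omega^{-1})=X\Omega\,X'\Omega.\tag{3}$$
Every pair of staircases occurs, and the closure has braid index $b$ [FW]. Exchanging $X$ and $X'$ only conjugates $\beta$. Throughout, primed symbols refer to $X'$.

If the closure is a knot, then $2g$ is the number of crossings of the positive braid $\beta$, minus $b-1$. The full twist has $b(b-1)$ crossings, and at least $b-1$ more are needed to produce a $b$-cycle. Thus $2g\ge b(b-1)$.

**The link group** [B]. Let $\Phi$ be the free group on meridians $x_1,\dots,x_b$. We use the basis $\gamma_j=x_j\cdots x_1$, and define $\phi:\Phi\to\mathbb Z$ by $\phi(\gamma_j)=j$.

Braids, read from left to right, act on tuples $(y_1,\dots,y_b)$ in $\Phi$. The generator $\sigma_i$ replaces $y_i$ by $y_{i+1}y_i^{-1}y_{i-1}$, where $y_0=1$. This is Artin's action in the basis $\gamma_j$. If $\beta$ sends $(\gamma_j)$ to $(Z_j)$, then $Z_b=\gamma_b$, and the link group is
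$$G=\langle\gamma_1,\dots,\gamma_b\mid\gamma_j=Z_j\text{ for }1\le j<b\rangle.$$
Other conventions differ by reflection or reversal, which affect neither $\lambda$ nor $\mu$.

**Burau's formula** [B, Theorem 3.11]. Given a character $\psi$ with values in $\mathbb C^*$, a *$\psi$-derivation* is a complex-valued map with $D(yz)=D(y)+\psi(y)D(z)$.

Vectors $v\in\mathbb C^{b-1}$ are always extended by $v_b=0$. Take $\psi=t^\phi$, and let $D$ be the derivation on $\Phi$ with $D(\gamma_j)=v_j$. If $X\Omega$ sends $(\gamma_j)$ to $(W_j)$, its reduced Burau matrix $M=M(t)$ is given by $(Mv)_j=D(W_j)$. Up to a unit $\pm t^k$,
$$\det(I-M'M)=(1+t+\dots+t^{b-1})\,\Delta_L(t).\tag{4}$$

**Dilatation as a growth rate** (Nielsen–Thurston theory [FLP]). The kernel $\Gamma$ of $\phi:G\to\mathbb Z$ is the fundamental group of the fiber, a free group of finite rank. Write $|y|_\Gamma$ for cyclically reduced length in a fixed basis. Conjugation by $\gamma_b$ represents the $(\pm b)$-th power of the monodromy, so
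$$\lambda(L)^b=\sup_{y\in\Gamma}\ \limsup_{k\to\infty}\,|\gamma_b^{-k}y\gamma_b^k|_\Gamma^{1/k}.\tag{5}$$

**Two elementary estimates.** Suppose $s=s(b)\in(0,1)$ solves $s^b=u(1-s)$, where $u$ stays in a compact subset of $(0,\infty)$. Then $s\to1$, and $h=-b\log s$ satisfies $he^h\sim b/u$. Therefore
$$1-s\sim\frac{\log b}b,\qquad s^{-b}\sim\frac b{u\log b}.\tag{6}$$
For $s=1/\lambda_b$ we have $u=1/(1+s)$, which gives the second part of (2).

For the first part, note that $\lambda_b^{b-1}(\lambda_b-1)<2$. If $\lambda_b^{b-1}\ge b$, then $\lambda_b<1+2/b$. This is impossible because $(1+2/b)^{b-1}\le b$. The last inequality is checked directly for $b\le7$, and follows from $e^2<8$ otherwise.

## 3. The action of a staircase

Fix a staircase $X=\delta_{r_1}\cdots\delta_{r_n}$ in which $\delta_r$ occurs $n_r$ times, and put $E=n+b$. Its *profile* is the non-increasing function $\rho$ on $\{0,\dots,E\}$ that takes each value $r\in\{1,\dots,b\}$ exactly $n_r+1$ times and has $\rho(E)=0$.

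Put $F(p)=p+\rho(p)$. Since $\rho$ drops by at most one at each step, $F$ is non-decreasing. Hence
$$b=F(0)\le F(p)\le F(E)=E.\tag{7}$$
The *chain* $C(p)$ is the set of terms of $p,F(p),F^2(p),\dots$ that are less than $E$. Define positive words by
$$a_E=1,\qquad a_p=\gamma_{\rho(p)}\,a_{F(p)}\quad(p<E).$$
The letters of $a_p$ are indexed by $C(p)$, and $\phi(a_p)=E-p$.

**Lemma 1.** The braid $X\Omega$ sends $(\gamma_j)$ to $(W_j)$, where $W_j=a_0a_j^{-1}$.

*Proof.* By the rule for $\sigma_i$, the braid $\delta_r$ replaces $y_j$ by $y_{j+1}y_1^{-1}$ for $j<r$ and fixes the other entries. It follows that $\Omega$ replaces $y_j$ by $y_by_{b-j}^{-1}$.

Put $r_0=0$, $r_{n+1}=b$ and $c_m=a_{E-m}$. Reading the profile backwards gives
$$\rho(E-k-r)=r\qquad(0\le k\le n,\ \ r_k\le r\le r_{k+1}).\tag{8}$$
For these pairs $c_{k+r}=\gamma_rc_k$, where $\gamma_0=1$.

We claim that after the first $k$ factors of $X$, the $j$-th entry equals $c_{k+j}c_k^{-1}$ for $j\le r_{k+1}$, and equals $\gamma_j$ for $j\ge r_k$. This holds for $k=0$. Applying $\delta_{r_{k+1}}$ turns an entry with $j<r_{k+1}$ into
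$$(c_{k+j+1}c_k^{-1})(c_{k+1}c_k^{-1})^{-1}=c_{k+1+j}c_{k+1}^{-1}.$$
An entry with $j\ge r_{k+1}$ remains $\gamma_j$. By (8), this equals $c_{k+1+j}c_{k+1}^{-1}$ when $j\le r_{k+2}$. The claim follows by induction.

Thus the $j$-th entry after $X$ is $c_{n+j}c_n^{-1}=a_{b-j}a_b^{-1}$. Applying $\Omega$ gives $a_0a_j^{-1}$. ∎

From now on, $W_j$ denotes the word $a_0a_j^{-1}$ after cancelling the letters indexed by $C(0)\cap C(j)$. This is possible because two chains coincide once they meet. In particular $W_b=\gamma_b$.

In a word $y\gamma_rz$, the displayed letter has *height* $\phi(y)$. In $y\gamma_r^{-1}z$, it has height $\phi(y)-r$. The letter of $W_j$ indexed by $p$ then has height $p$. So for $1\le j<b$, the word $W_j$ consists of:

- one letter $\gamma_b$ of height $0$;
- one letter $\gamma_{\rho(j)}^{-1}$ of height $j$;
- a *tail* of letters $\gamma_{\rho(p)}^{\pm1}$ with **pairwise distinct** heights $p\ge b$.

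The tail is empty if $F(j)=b$.

## 4. Upper bounds for the dilatation

Fix $s\in(0,1]$ and weights $w_1,\dots,w_{b-1}>0$, and put $w_b=0$. Give a letter $\gamma_r^{\pm1}$ of height $h$ the weight $s^hw_r$. Let $\|y\|$ be the total weight of a word $y$.

**Lemma 2.** If $\|W_j\|\le w_j$ and $\|W'_j\|\le w_j$ for all $j<b$, then $\lambda(L)\le1/s$.

*Proof.* Suppose a letter $\gamma_j^{\pm1}$ of height $h$ is replaced by $W^{\pm1}$, where $\phi(W)=j$. The other letters keep their heights, and a letter of height $p$ in $W$ acquires height $h+p$. If $\|W\|\le w_j$, the total weight therefore does not increase.

Call letters other than $\gamma_b^{\pm1}$ *active*. The word $Z_j$ is obtained from $W'_j$ by substituting $W_i$ for each $\gamma_i$. Hence $\|Z_j\|\le w_j$. Moreover, all active letters of all the $Z_j$ have heights in some interval $[1,h_0]$.

Let the word $y$ represent an element of $\Gamma$, and let $bk$ exceed all heights in $y$. Replace every active letter $\gamma_j^{\pm1}$ of height less than $bk$ by $Z_j^{\pm1}$, and repeat. The least active height increases at each round, so the process stops.

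The resulting word $y_k$ equals $y$ in $G$ and has $\|y_k\|\le\|y\|$. Its active letters have heights in $[bk,bk+h_0]$. Their number $\nu_k$ therefore satisfies
$$\nu_k\le\frac{\|y\|\,s^{-bk-h_0}}{\min_{j<b}w_j}.$$

In $\gamma_b^{-k}y_k\gamma_b^k$, the active heights lie in $[0,h_0]$. Cut this word into at most $2\nu_k+1$ pieces, each an active letter or a power of $\gamma_b$. At every cut, the prefix has $\phi$-value in $[0,h_0+b]$. Inserting powers of $\gamma_1$ at the cuts expresses the word as a product of at most $2\nu_k+1$ elements
$$\gamma_1^h\,z\,\gamma_1^{-h-\phi(z)},\qquad h,\ h+\phi(z)\in[0,h_0+b],$$
where $z$ is an active letter or a power of $\gamma_b$. These elements lie in a finite subset of $\Gamma$ that does not depend on $k$. Hence $|\gamma_b^{-k}y\gamma_b^k|_\Gamma=O(s^{-bk})$, and (5) finishes the proof. ∎

### Proof that $\lambda(L)<\lambda_b$

Let $s=1/\lambda_b$, so that $s+s^b+s^{b+1}=1$. Equivalently,
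$$\frac{(1+s^2)s^b}{1-s}=1-s^{b+1}.\tag{9}$$
Choose $w_1=1$ and $w_j=1+s^j$ for $2\le j<b$. Every $w_r$ is at most $1+s^2$, and also at most $1+s^r$. Since the heights in a tail are distinct, (9) shows that each tail weighs strictly less than $1-s^{b+1}$. There are three cases.

- If $F(j)=b$, the tail is empty. Then $\|W_j\|=s^jw_{b-j}\le s^j+s^b<1\le w_j$.
- If $F(j)>b$ and $j\ge2$, then $s^jw_{\rho(j)}\le s^j+s^{b+1}$. Hence $\|W_j\|<1+s^j=w_j$.
- If $F(j)>b$ and $j=1$, then $\rho(1)=b$ and only the tail contributes. Hence $\|W_1\|<1=w_1$.

The same holds for the $W_j'$. With the weights held fixed, these finitely many strict inequalities persist when $s$ increases slightly. Lemma 2 gives $\lambda(L)<\lambda_b$. ∎

### Proof of Theorem C

Put $f(m)=E-F(E-m)$. By (8), $f(m)=\#\{k\ge1:k+r_k\le m\}$. This counts the strands of the Lorenz braid that start on the left and end in one of the first $m$ positions.

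The left half has $E$ positions. By induction, the positions whose itinerary begins with $\mathsf L^{i+1}$ are exactly the first $f^i(E)$. So $|C(0)|$ is the length of the longest run of $\mathsf L$'s. Since $F$ is monotone, $|C(j)|\le|C(0)|\le\ell$. Each tail therefore has at most $2(\ell-1)$ letters.

Take $s^b=1/(4\ell-3)$ and $w_j=1+s^j$ for $1\le j<b$. By (7),
$$\|W_j\|\le s^j+s^b+4(\ell-1)s^b=w_j.$$
The same argument applies to $X'$, and Lemma 2 gives $\lambda(K)^b\le4\ell-3$.

Now take a uniformly random word of length $n$, read cyclically. With probability tending to $1$, it is primitive, it has $b=(\frac14+o(1))n$ occurrences of $\mathsf{LR}$, and it has no run longer than $2\log_2n$. The last two statements follow from the law of large numbers and a union bound. Each periodic orbit of word length $n$ corresponds to exactly $n$ primitive words, which proves the second assertion. ∎

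## 5. Sharpness for links

The next lemma is a version of the classical homological lower bound for the dilatation.

**Lemma 3.** Let $\psi$ be a character of $G$ with $|\psi|=s^\phi$, where $0<s<1$. If $G$ has a nonzero $\psi$-derivation $D$ with $D(\gamma_b)=0$, then $\lambda(L)\ge1/s$.

*Proof.* Choose $j$ with $D(\gamma_j)\ne0$, and put $y=\gamma_b\gamma_j\gamma_b^{-1}\gamma_j^{-1}$. Then $\psi(y)=1$ and $D(y)=(\psi(\gamma_b)-1)D(\gamma_j)\ne0$. Also $D(zyz^{-1})=\psi(z)D(y)$ for all $z\in G$.

Thus $|D|$ takes the value $s^{-bk}|D(y)|$ on every $\Gamma$-conjugate of $\gamma_b^{-k}y\gamma_b^k$. On $\Gamma$ we have $|\psi|=1$, so $|D|$ is at most a constant times word length. Apply (5). ∎

Taking $\psi=t^\phi$ and using (4) gives $\mu(L)\le\lambda(L)$. This completes Theorem A(1).

### Proof of Theorem A(2)

Let $b\ge3$, and let $L_N$ be the link with $X=X'=\delta_2^N\delta_b$. Its profile has $\rho(j)=b+1-j$ for $1\le j<b$. It equals $2$ on $[b-1,b+N-1]$, and $\rho(b+N)=1$. By Lemma 1, for $1\le j<b$,
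$$W_j=\gamma_bY\gamma_{b+1-j}^{-1},\qquad
Y=\begin{cases}\gamma_2^k\gamma_1\gamma_2^{-k}&\text{if }N=2k,\\ \gamma_2^{k+1}\gamma_1^{-1}\gamma_2^{-k}&\text{if }N=2k+1.\end{cases}$$

Choose signs $e_1,\dots,e_b$ with $e_1=-1$, $e_2=1$ and $e_j=e_{b+1-j}$. For $s\in(0,1)$, put $\psi(\gamma_j)=e_js^j$. Then $\psi(Y)=-s$ and $\psi(W_j)=\psi(\gamma_j)$.

Let $D$ be the $\psi$-derivation of $\Phi$ whose values $v_j=D(\gamma_j)$ are
$$v_1=1-s^{b+1},\qquad v_j=1+e_js^j\quad(2\le j<b),\qquad v_b=0.$$
For either parity of $N$,
$$D(Y)=\frac{1-s^N}{1-s}\,v_2+s^Nv_1,\qquad D(W_j)=-s^bD(Y)-e_js^jv_{b+1-j}.$$
Hence $D(W_j)=-v_j$ for all $j$, provided that
$$s^bD(Y)-(1-s^{b+1})=0.\tag{10}$$
In that case $D(Z_j)=v_j$, so $\psi$ and $D$ descend to $G$.

As $N\to\infty$, the left side of (10) tends to $(s+s^b+s^{b+1}-1)/(1-s)$. This limit changes sign at $1/\lambda_b$, so (10) has solutions $s_N\to1/\lambda_b$. Lemma 3 and Theorem A(1) give $\lambda(L_N)\to\lambda_b$.

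For odd $b$ we may take $e_j=(-1)^j$, so that $\psi=(-s)^\phi$. Then $\Delta_{L_N}(-s_N)=0$ by (4), and $\mu(L_N)\to\lambda_b$. Finally, if $b=3$ and $N$ is odd, the permutation of $X\Omega$ is a $3$-cycle. So is its square, and $L_N$ is a knot. ∎

## 6. Burau entries and the strand permutation

To distinguish knots from links, we relate $M$ to the permutation of $X\Omega$. Let $\pi(i)$ be the final position of the strand of $X\Omega$ that starts at $i$. The closure of (3) is a knot exactly when $\pi'\circ\pi$ is a $b$-cycle. Put
$$\kappa_r(j)=\#\{i\le r:\pi(i)\le j\}.$$
In the abelianization of $\Phi$ we have
$$W_j=\sum_{\pi(i)\le j}x_i.\tag{11}$$

**Lemma 4.** If $1\le j<b$ and $i>\rho(j)$, then $\pi(i)\le j$.

*Proof.* The words $a_j$ and $a_b$ involve only generators $\gamma_r$ with $r\le\rho(j)$, so they do not involve $x_i$. Hence $x_i$ has exponent sum $1$ in $W_j=\gamma_ba_ba_j^{-1}$. Apply (11). ∎

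Let $0<s=|t|<1$ and $\eta=s^b$. For $1\le r,j<b$, put
$$J_r=\{p\ge b:\rho(p)=r\},\qquad S_r=\sum_{p\in C(0)\cap J_r}t^p,\qquad T_{j,r}=S_r-\sum_{p\in C(j)\cap J_r}t^p.$$
Lemma 1 gives
$$(Mv)_j=-t^jv_{\rho(j)}+\sum_{r=1}^{b-1}T_{j,r}v_r.\tag{12}$$
In particular, $M$ is polynomial in $t$ and $M(0)=0$. Put $U_r=\sum_{p\in J_r}s^p$ and $U_{\ge k}=\sum_{r\ge k}U_r$. Then $\sum_rU_r\le s^b/(1-s)$.

**Lemma 5.** For $1\le j,r<b$ and $k\ge1$:

(a) $|T_{j,r}|\le U_r$.

(b) $|T_{j,r}|\le\frac2rU_r+2\eta$, and $\sum_{r\ge k}|T_{j,r}|\le\frac2kU_{\ge k}+2\eta$.

(c) $|T_{j,r}-(1-t^{\kappa_r(j)})S_r|\le4\eta$. Consequently,
$$|T_{j,r}|\le\left(4+2\,\frac{|1-t^{\kappa_r(j)}|}{|1-t^r|}\right)\eta.$$

*Proof.* (a) Terms common to the two chains cancel.

(b) Let $J\subset[b,E)$ be an interval on which $\rho\ge k$. The first element $p$ of a chain in $J$ has $s^p\le\eta$. Each later element $p$ in $J$ satisfies $s^p\le\frac1k\sum_{i=p-k+1}^ps^i$. These ranges of summation are disjoint and lie in $J$. Apply this to both chains, with $J=J_r$ and with $J=\bigcup_{r\ge k}J_r$.

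(c) We may assume that $J_r$ is nonempty, with least element $p_0$. Define $\omega:\Phi\to\mathbb Z/r$ by $\omega(x_i)=1$ for $i\le r$ and $\omega(x_i)=0$ otherwise. Thus $\omega(\gamma_i)=\min(i,r)$ modulo $r$.

For $i\in\{0,j\}$, let $p_i^*$ be the first term of $i,F(i),F^2(i),\dots$ that is at least $p_0$. Since $i<p_0$, monotonicity gives $p_i^*\le F(p_0)=p_0+r$. Inside $J_r$, the chain advances by steps of $r$. So $C(i)\cap J_r$ consists of all elements of $J_r$ congruent to $p_i^*$ modulo $r$, except possibly $p_0$.

The letters of $a_i$ that precede its suffix $a_{p_i^*}$ are generators $\gamma_k$ with $k\ge r$. Those in the suffix have $k\le r$. Hence $\omega(a_i)=E-p_i^*$ modulo $r$. By (11),
$$p_j^*-p_0^*\equiv\omega(W_j)\equiv\kappa_r(j)\pmod r.$$

Since $0\le\kappa_r(j)\le r$, the sets $(C(0)\cap J_r)+\kappa_r(j)$ and $C(j)\cap J_r$ differ in at most four elements. These are one possible omission in each chain, and one element at each end caused by the shift. All of them are at least $b$, which proves the first estimate. The second follows from the geometric-series bound $|S_r|\le2\eta/|1-t^r|$. ∎

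## 7. Proof of Theorem B(1)

Fix $u$ with $\frac12<u<u_*$. Then
$$u+u^2<1,\qquad(u+1)(u+3)<3+2\sqrt2.\tag{13}$$
By (6), it suffices to show that for large $b$, no Lorenz knot of braid index $b$ has an Alexander zero $t$ whose modulus $s$ satisfies $s^b\le u(1-s)$.

Suppose there is a sequence of such knots and zeros with $b\to\infty$. Then $\eta=s^b\to0$, because $b\eta\le1/(1-s)\le1/\eta$. Also $\sum_rU_r\le u$ and $\sum_rU_r'\le u$. All implied constants in this section are absolute.

By (4), there are vectors $v,v'$ with $v'=Mv$ and $v=M'v'$, normalized so that the largest modulus among all their entries is $1$. Put
$$T_j=\sum_rT_{j,r}v_r,\qquad T_j'=\sum_rT'_{j,r}v'_r,\qquad T_b=T_b'=0.$$
Apply (12) twice and use $j+\rho(j)\ge b$. For $1\le j<b$, this gives
$$|v_j'|\le|T_j|+|T'_{\rho(j)}|+\eta,\qquad |v_j|\le|T_j'|+|T_{\rho'(j)}|+\eta.\tag{14}$$

**Reduction to $t$ near $-1$.** Suppose $|1+t|\ge1/5$. Lemma 5(c) gives $T_{j,1},T_{j,2}=O(\eta)$. Lemma 5(b) then gives $|T_j|\le\frac23u+O(\eta)$, and likewise for $T'_j$. By (14), $1\le\frac43u+O(\eta)$, which is false for large $b$.

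So we may assume $|1+t|<1/5$. Then $|1-t^r|\ge1$ for $r=1,3,5$, and $|1+t^2|\ge1$. By Lemma 5(c), $T_{j,r}=O(\eta)$ for $r=1,3,5$. The same holds for $r=2,4$ whenever $\kappa_r(j)$ is even. Define
$$P=U_2|v_2|,\qquad Q=\tfrac12U_4|v_4|,\qquad R=\tfrac13U_{\ge6},\qquad\tau=P+Q+R,$$
and define the primed quantities in the same way. Lemma 5 yields
$$|T_j|\le\mathbf 1_{\{\kappa_2(j)\text{ odd}\}}P+\mathbf 1_{\{\kappa_4(j)\text{ odd}\}}Q+R+O(\eta),\tag{15}$$
together with its primed version.

Pass to a subsequence along which $U_2,U_4,U_{\ge6},|v_2|,|v_4|$ and their primed versions converge. We may also assume that each of the finitely many alternatives considered below is constant along the subsequence. From now on, the same letters denote the limits, so the error terms disappear. We have
$$U_2+2Q+3R\le u,\qquad\tau+Q+R\le u,\tag{16}$$
and likewise with primes. By (14), (15) and the normalization, $\tau+\tau'\ge1$. Hence
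$$\tau,\tau'\ge1-u>u^2.\tag{17}$$

**Step 1: $\rho(2)=\rho'(2)=b-1$ and $\kappa_2(2)=\kappa_2'(2)=1$.**

By symmetry, it is enough to treat $X$. The assertion can fail in three ways.

- If $\rho(2)=b$, then $|v_2'|\le\tau$.
- If $\rho(2)=b-2$, then $T_2=0$, so $|v_2'|\le\tau'$.
- If $\kappa_2(2)$ is even, then $|v_2'|\le Q+R+\tau'$.

In each case $|v_2'|\le u+Q+R$. Therefore
$$\tau'\le u\max(|v_2'|,\tfrac12)\le u^2+Q+R.$$
By (16), $\tau+\tau'\le u+u^2<1$, a contradiction.

Lemma 4 now gives $\pi(b),\pi'(b)\in\{1,2\}$. The number $\kappa_2(b-1)$ is $1$ or $2$. If it is $1$, then $\pi$ preserves $\{1,2,b\}$. If it is $2$, then (14) and (15) give
$$|v_2|\le u+Q+R.\tag{18}$$
The corresponding statements hold with primes.

**Step 2: we may assume that $\kappa_2(b-1)=2$ and that $\pi'$ preserves $\{1,2,b\}$.**

Since $\pi'\circ\pi$ is a $b$-cycle, the two permutations cannot both preserve $\{1,2,b\}$. After exchanging $X$ and $X'$ if necessary, $\kappa_2(b-1)=2$. With $z=Q+R$, inequalities (16) and (18) give
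$$\tau\le(u-2z)(u+z)+z\le u^2+\frac{(1-u)^2}8<\frac12.$$
If also $\kappa_2'(b-1)=2$, then likewise $\tau'<\frac12$, contradicting $\tau+\tau'\ge1$.

**Step 3: $b\in\{\pi(3),\pi(4)\}$.**

Otherwise $\kappa_4(b-1)=4$, and (14) and (15) give $|v_2|\le u+R$. Then
$$\tau\le(u-2Q-3R)(u+R)+Q+R\le u^2+(1-2u)(Q+R)\le u^2.$$
This contradicts (17).

**Step 4: for $k=\rho'(4)$, at least one of $\kappa_2(k)$ and $\kappa_4(k)$ is even.**

By Step 1, $b-3\le k\le b-1$. Suppose both numbers are odd. Then one of $\pi(1),\pi(2)$ exceeds $k$. By Step 3, so does one of $\pi(3),\pi(4)$. Hence $\kappa_4(k)=1$, and three of $\pi(1),\dots,\pi(4)$ exceed $k$. This forces $k=b-3$. Together with Step 1, it gives
$$\pi\{1,2,3,4,b\}=\{1,2,b-2,b-1,b\}.$$

Since $\rho'(4)=b-3$, Lemma 4 gives $\pi'(b-2),\pi'(b-1)\le4$. Also $\pi'$ preserves $\{1,2,b\}$. So $\pi'\circ\pi$ preserves $\{1,2,3,4,b\}$, which is impossible for a $b$-cycle with $b>5$.

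**Step 5: the contradiction.**

Step 4, (14) and (15) give $|v_4|\le u+\max(P,Q)+R$. Combining this with (18),
$$u\ge U_2+U_4+U_{\ge6}\ge\frac P{u+Q+R}+\frac{2Q}{u+\max(P,Q)+R}+3R.\tag{19}$$

If $Q\ge P$, multiplying by $u+Q+R$ gives $u^2\ge P+(2-u)Q+2uR\ge\tau$. This contradicts (17).

So $P\ge Q$. Put $\Sigma=u+\tau$, which is at least $1$. The denominators in (19) are $\Sigma-P$ and $\Sigma-Q$, and their sum is $\Sigma+u+R$. By the Cauchy–Schwarz inequality,
$$\begin{aligned}
u+3&\ge\Sigma\left(\frac1{\Sigma-P}+\frac2{\Sigma-Q}\right)+3R
\ge\frac{(3+2\sqrt2)\,\Sigma}{\Sigma+u+R}+3R\\
&\ge\frac{3+2\sqrt2}{1+u+R}+3R\ge\frac{3+2\sqrt2}{1+u}.
\end{aligned}$$
The last step uses $(3+2\sqrt2)/(1+u)^2<3$. The result contradicts (13). ∎

## 8. Proof of Theorem B(2)

Fix $u>u_*$. Let $s=s(b)\in(0,1)$ solve $s^b=u(1-s)$, and put $t=-s$. We construct knots for which $\det(I-M'M)<0$ at this value of $t$. The determinant equals $1$ at $0$, so by (4) the Alexander polynomial then has a zero in $(-s,0)$. By (6),
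$$\mu(K)^b>s^{-b}\sim\frac b{u\log b}.$$
Taking $u$ close to $u_*$ will prove the theorem.

**The knots.** Define $x,q>0$ by
$$1+x=\frac{3+u}{1+\sqrt2},\qquad1+q=\frac{3+u}{2+\sqrt2}.$$
Then $x+2q=u$. Choose positive integers $m=m(b)$ with $s^{4m}\to x/u$. By (6), $m=O(b/\log b)$.

Let $e\in\{0,1\}$ be such that $b+e$ is odd. For odd $N,N'\ge b$, set
$$X=\delta_2^N\,\delta_3^4\,\delta_4^{4m+1}\,\delta_5^{5e}\,\delta_{b-1}\,\delta_b,\qquad
X'=\delta_2^{N'}\,\delta_3^{3e}\,\delta_b.$$
All limits below are taken as $b\to\infty$ and are uniform in $N$ and $N'$.

The braid $\delta_r$ moves position $1$ to $r$, and $i$ to $i-1$ for $2\le i\le r$. The half twist reverses the positions. This gives:

| $i$ | $1$ | $2$ | $3$ | $4$ | $5\le i\le b-1$ | $b$ |
|---|---|---|---|---|---|---|
| $\pi(i)$ | $b-1$ | $1$ | $3$ | $b$ | $b+3-i$ | $2$ |
| $\pi'(i)$ | $b$ | $1$ | $b-1$ | $b-2$ | $b+2-i$ | $2$ |

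Thus $\pi'\circ\pi$ is the cycle
$$1\to3\to b-1\to b-2\to\dots\to4\to2\to b\to1.$$
The closure of (3) is therefore a Lorenz knot of braid index $b$. Counting crossings gives
$$2g=b^2+b+8+N+N'+12m+26e.$$
Since $m=o(b)$, for large $b$ every genus with $2g\ge b^2+4b$ is obtained.

**The relevant entries.** Put $c=b+5e$, $d=c+4m$ and $c'=b+3e$. All three are odd.

For $X$ we have $\rho(2)=b-1$. The profile takes the values $5,4,3,2$ on the respective intervals
$$[b-3,c-3],\qquad[c-2,d-1],\qquad[d,d+4],\qquad[d+5,d+5+N].$$
The chain $C(0)$ meets $J_4$ in $c,c+4,\dots,d-4$. It then visits $d$ and $d+3$, and meets $J_2$ in $d+6,d+8,\dots$.

For $X'$ we have $\rho'(2)=b-1$ and $\rho'(4)=b-3$. The profile equals $2$ on $[c'-1,c'-1+N']$, and $C'(0)$ meets $J_2'$ in $c',c'+2,\dots$. Hence
$$S_4=-s^c\,\frac{1-s^{4m}}{1-s^4}\to-\frac q2,\qquad
S_2=-s^{d+6}\,\frac{1-s^{N+1}}{1-s^2}\to-\frac x2,\qquad
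S_2'=-s^{c'}\,\frac{1-s^{N'+1}}{1-s^2}\to-\frac u2.$$

By Lemma 5(c) and the table of permutations, we obtain:

| $j$ | $\kappa_2(j)$ | $\kappa_4(j)$ | $\lim T_{j,2}$ | $\lim T_{j,4}$ |
|---|---|---|---|---|
| $2$ | $1$ | $1$ | $-x$ | $-q$ |
| $b-3$ | $1$ | $2$ | $-x$ | $0$ |
| $b-1$ | $2$ | $3$ | $0$ | $-q$ |

Also $\kappa'_2(j)=1$ for all $1\le j<b$, so $T'_{j,2}\to-u$ uniformly in $j$.

**Reduction to a $3\times3$ determinant.** Give $\mathbb R^{2b-2}$ the sup norm, and put $\mathcal M(v,v')=(M'v',Mv)$. Then $\det(I-\mathcal M)=\det(I-M'M)$. Write $\mathcal M=\mathcal R+\mathcal C\mathcal E$, where
$$\mathcal E(v,v')=(v_2,v_4,v_2'),\qquad
\mathcal C(\xi_1,\xi_2,\xi_3)=\bigl((T'_{j,2}\,\xi_3)_j,\ (T_{j,2}\,\xi_1+T_{j,4}\,\xi_2)_j\bigr).$$
By Lemma 5(a), $\|\mathcal C\|\le u$.

The sets $J_r$ with $r\ne2,4$ and the sets $J_r'$ with $r\ne2$ have bounded total size. So (12) gives $\mathcal R=\mathcal R_0+O(\eta)$ in operator norm, where
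$$\mathcal R_0(v,v')=\bigl((-t^jv'_{\rho'(j)})_j,\ (-t^jv_{\rho(j)})_j\bigr).$$
We have $\|\mathcal R_0\|\le1$, and (7) gives $\|\mathcal R_0^2\|\le\eta$. Thus $\|\mathcal R^2\|=O(\eta)$, which tends to $0$. For large $b$, the real matrix $\mathcal R$ therefore has spectral radius less than $1$. It follows that $\det(I-\mathcal R)>0$ and
$$(I-\mathcal R)^{-1}=(I+\mathcal R)(I-\mathcal R^2)^{-1}=I+\mathcal R_0+O(\eta).$$

By the matrix determinant lemma,
$$\det(I-\mathcal M)=\det(I-\mathcal R)\,\det\bigl(I_3-\mathcal E(I-\mathcal R)^{-1}\mathcal C\bigr).$$
Up to $O(\eta)$, the matrix $\mathcal E(I-\mathcal R)^{-1}\mathcal C$ equals
$$\mathcal E(I+\mathcal R_0)\mathcal C=
\begin{pmatrix}
-t^2T_{b-1,2}&-t^2T_{b-1,4}&T'_{2,2}\\
-t^4T_{b-3,2}&-t^4T_{b-3,4}&T'_{4,2}\\
T_{2,2}&T_{2,4}&-t^2T'_{b-1,2}
\end{pmatrix}.$$
This converges to
$$H=\begin{pmatrix}0&q&-u\\x&0&-u\\-x&-q&u\end{pmatrix}.$$
Finally,
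$$\begin{aligned}
\det(I_3-H)&=1-xq-u(1+x)(1+q)\\
&=(1+x)(1+q)\left(\frac1{1+x}+\frac1{1+q}-1-u\right)\\
&=(1+x)(1+q)\left(\frac{3+2\sqrt2}{3+u}-1-u\right).
\end{aligned}$$
This is negative because $u>u_*$. Hence $\det(I-M'M)<0$ at $t=-s$ for all large $b$, as required. ∎

## References

[B] J. Birman, *Braids, Links, and Mapping Class Groups*, Ann. of Math. Studies 82, Princeton University Press, 1974.

[BK] J. Birman and I. Kofman, A new twist on Lorenz links, *J. Topology* 2 (2009), 227–248.

[BW] J. Birman and R. Williams, Knotted periodic orbits in dynamical systems I: Lorenz's equations, *Topology* 22 (1983), 47–82.

[D1] Pierre Dehornoy, On the zeroes of the Alexander polynomial of a Lorenz knot, *Ann. Inst. Fourier* 65 (2015), 509–548; arXiv:1110.4178.

[D2] Pierre Dehornoy, Small dilatation homeomorphisms as monodromies of Lorenz knots, arXiv:1402.3765.

[FLP] A. Fathi, F. Laudenbach and V. Poénaru, *Travaux de Thurston sur les surfaces*, Astérisque 66–67, 1979.

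[FW] J. Franks and R. Williams, Braids and the Jones polynomial, *Trans. Amer. Math. Soc.* 303 (1987), 97–108.

[KM] S. Krishna and H. Morton, Twist positivity, L-space knots, and concordance, arXiv:2211.17109.

[KMP] S.-Y. Kang, T. Matsusaka and K. Park, On the Alexander polynomials of modular knots, arXiv:2512.05512.
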